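\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{sats}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\bL}{\mathbb L}
\newcommand{\bW}{\mathbb W}
\newcommand{\bT}{\mathbb T}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}
\newcommand{\tn}{|\!|\!|}

\begin{document}

\title{Weighted coercive estimates for the parabolic\\
oblique derivative problem in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove solvability in weighted mixed-norm Sobolev spaces of the oblique
derivative problem for non-divergence parabolic equations in arbitrary Lipschitz domains.
The coefficients are measurable in $t$ and have small mean oscillation in $x$.
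The admissible powers of the distance to the boundary are expressed through a boundary
H\"older exponent $\lambda$. For ${\cal C}^1$ and for convex domains they fill the whole
interval known for the half-space. If the boundary may move in time, our range is sharp
for every $\lambda$, apart from its endpoints. The oblique field is a continuous multiplier
of the trace space with small essential norm, and this smallness cannot be omitted.
\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
\cL u\equiv\partial_tu-a^{ij}(x,t)D_iD_ju=f,\qquad x\in\R^n,\quad n\ge2.
\end{equation}
The real measurable coefficients $a^{ij}=a^{ji}$ satisfy
\begin{equation}\label{ell}
\nu|\xi|^2\le a^{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2,\qquad \xi\in\R^n,
\end{equation}
and have no regularity in $t$. We write $\cL_0$ for $\cL$ when they do not depend on $x$.
For $1<p,q<\infty$ we use the spaces $L_{p,q}$ and $\widetilde L_{p,q}$ with the norms
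$$
\|f\|_{p,q}=\big\|\,\|f\|_{L_p(dx)}\big\|_{L_q(dt)},\qquad
\tn f\tn_{p,q}=\big\|\,\|f\|_{L_q(dt)}\big\|_{L_p(dx)}.
$$

Kozlov and Nazarov \cite{KN} studied (\ref{eq}) in $\Omega\times(0,T)$ under the
oblique boundary condition $\gamma\cdot Du=0$. They obtained the coercive estimate
\begin{equation}\label{coer}
\|d^\mu\partial_tu\|_{p,q}+\|d^\mu D^2u\|_{p,q}\le C\|d^\mu f\|_{p,q},
\qquad d(x)={\rm dist}(x,\partial\Omega),
\end{equation}
and its counterpart in $\widetilde L_{p,q}$. It is convenient to put
$$
s=1-\mu-\frac1p,
$$
which is the order of smoothness of $Du$ on the boundary. In a half-space their result covers
the whole range $0<s<1$. In a bounded domain of class ${\cal C}^{1,\delta}$ it requires
$s<\delta$, and it does not cover general ${\cal C}^1$ domains. Their coefficients are
continuous in $x$, and $\gamma$ is Lipschitz in the parabolic metric (or belongs to a Besov
class, if $p=q$). They suggest that the right condition on $\gamma$ is to be a multiplier of
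the space of traces of gradients, and note that a description of these spaces is lacking.

Dong, Kim and Zhang \cite{DKZ} extended the half-space result with $p=q$ to coefficients with
small mean oscillation in $x$. Kim and Ryu \cite{KR} treated stochastic equations, also in the
half-space. For rough boundaries, the closest result known to us is due to Dong and Li \cite{DL}.
They proved the unweighted $W^2_p$ estimate for elliptic equations in domains with a small
Lipschitz constant, and showed that it fails for large $p$ in a reentrant wedge.

We treat all Lipschitz domains. The geometry enters through a number $\lambda\in(0,1]$, the
H\"older exponent of solutions vanishing on the boundary (see Section \ref{Dir}). We prove
solvability and estimate (\ref{coer}), in both scales and with inhomogeneous boundary data,
whenever
\begin{equation}\label{range}
\frac{1-\lambda}{\min\{p,q\}}<s<\lambda+\frac{1-\lambda}{\max\{p,q\}}.
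\end{equation}
This is Theorem \ref{graph} for a domain above a graph and Theorem \ref{bounded} for a bounded
cylinder. For ${\cal C}^1$ domains and for convex domains $\lambda=1$, and (\ref{range}) is the
whole range $-\frac1p<\mu<1-\frac1p$. For every Lipschitz domain (\ref{range}) contains
$p=q$, $\mu=1-\frac2p$; in particular, the unweighted $W^{2,1}_2$ estimate always holds.

In the scale $L_{p,q}$ the graph may depend on time. Theorem \ref{sharp} shows that in this
class neither bound in (\ref{range}) can be improved, for any $\lambda$, $p$, $q$. As a
consequence, $p=q$, $\mu=1-\frac2p$ are the only exponents admissible for all such graphs.
We do not decide the endpoints of (\ref{range}) for $\lambda<1$. Nor do we claim that
(\ref{range}) is optimal among cylinders with $\lambda<1$, since our counterexamples have
moving boundaries.

We also describe the trace space and its multipliers. It suffices that $\gamma$ be a continuous
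multiplier with small essential norm, for instance a H\"older field of any order greater than $s$.
Remark \ref{large} shows that the multiplier property alone is not enough.

Several ideas come from earlier work. As in \cite{KN}, we pass to the Dirichlet problem for
$D_nu$. We lift boundary data by vertical integration, as in \cite{DL}, where the idea is traced
to Safonov. For the Dirichlet problem with $p=q$, the range (\ref{range}) appears in the work of
Seo \cite{Seo}, who treats the heat equation in rough cylinders, and time-measurable coefficients
in convex and almost convex ones; see \cite{BMP} for related elliptic results.
Lemma \ref{green} is a variant of Seo's estimate, with a barrier of the type used in \cite{An,Ha}.
The perturbation argument combines Krylov's method \cite{Kr2} with a comparison scheme in the
spirit of \cite{CP}. Small multiplier norms are a theme of \cite{MS}, and lacunary moving
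boundaries were used in \cite{KW} to produce singular caloric measures.

Section \ref{Pre} contains auxiliary results. Graph domains are studied in Section \ref{Obl},
and bounded cylinders in Section \ref{Solv}.\medskip

We use the following notation: $x=(x',x_n)$, $X=(x,t)$, $Z=(x',t)$, and
\begin{gather*}
Q_r(X^0)=\{|x-x^0|<r,\ 0\le t^0-t<r^2\},\\
\Delta_r(Z^0)=\{|x'-x^{0\prime}|<r,\ |t-t^0|<r^2\}.
\end{gather*}
The mean value of $F$ over $E$ is $\langle F\rangle_E$, and
$\osc_EF=\langle|F-\langle F\rangle_E|\rangle_E$. Repeated indices are summed. The letters
$C,c$ denote positive constants, and $p'=p/(p-1)$. We always assume that $0<s<1$.

\section{Preliminary results}\label{Pre}

\subsection{Function spaces and estimates in the whole space}

Let $\phi$ satisfy $|\phi(x',t)-\phi(y',\tau)|\le\Lambda(|x'-y'|+|t-\tau|^{1/2})$ with
$\Lambda\ge1$. Put
$$
z=x_n-\phi(Z),\qquad \cG=\{z>0\},\qquad \cG_T=\cG\cap\{t<T\},\quad 0<T<\infty.
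$$
The change of variables $X\mapsto(Z,z)$ preserves the measure and is bi-Lipschitz in the
parabolic metric. We use both systems of coordinates. Functions on $\cG_T$ are extended by zero
when norms and averages are taken.

The symbol $\|F\|$ stands either for $\|\,|z|^\mu F\|_{p,q}$ or, provided that $\phi$ does not
depend on $t$, for $\tn\,|z|^\mu F\tn_{p,q}$. The two cases are treated simultaneously, and
either norm is the same in both systems of coordinates. The dual norm $\|\cdot\|_*$ corresponds
to $(p',q',-\mu)$, that is, to $1-s$ in place of $s$.

Let $\bL$ be the space of functions on $\cG_T$ that vanish for $t<0$ and have finite norm
$\|\cdot\|$. Let $\bW$ be the Banach space of functions $u\in W^{2,1}_{1,loc}(\cG_T)$ that
vanish for $t<0$ and have finite norm $\|u\|_\bW=\|\partial_tu\|+\|D^2u\|$.

The identity
\begin{equation}\label{dil}
\|F(Z,\theta z)\|=\theta^{s-1}\|F\|,\qquad\theta>0,
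\end{equation}
and Minkowski's inequality give the Hardy inequalities on $\cG$:
\begin{equation}\label{hardy}
\Big\|\frac1z\int_0^zF(Z,y)\,dy\Big\|\le\frac{\|F\|}s,\qquad
\Big\|\int_z^\infty F(Z,y)\,dy\Big\|\le\frac{\|zF\|}{1-s}.
\end{equation}

Let $M$ be the parabolic maximal operator in $X$, and $M'$ the one in $Z$ with $z$ fixed.
Put $M_lF=(M|F|^l)^{1/l}$ and $M'_lF=(M'|F|^l)^{1/l}$. For $t<T$, let $F^\#(X)$ be the
supremum of $\osc_{Q_r}F$ over the cylinders $Q_r\subset\{t\le T\}$ that contain $X$.

\begin{prop}\label{max}
Let $1\le l<\min\{p,q\}$. Then $M'_l$ is bounded in the norm $\|\cdot\|$, and so is $M_l$ if
$l(1-s)<1$. If $F=0$ for $t>T$ and $\|F\|<\infty$, then $\|F\|\le C\|F^\#\|$.
\end{prop}

\begin{proof}
The operators $M'$ and $M$ are dominated by compositions of the maximal operators in $x'$, $t$
and $z$. Each factor is bounded by the vector-valued maximal theorem \cite{FS,AJ}: the maximal
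operator is bounded in $L_p(w;L_q)$ for $w\in A_p$. The only weight involved is
$|z|^{\mu p}$, and it belongs to $A_{p/l}$ when $0<l(1-s)<1$.

For the last assertion we argue as in \cite{Le}. In a parabolic cube $P\subset\{t\le T\}$, the
Calder\'on--Zygmund stopping time gives
$|F-\langle F\rangle_P|\le C\sum_k{\bf 1}_{P_k}\osc_{P_k}F$. Here the cubes $P_k$ contain
disjoint subsets of measure at least $|P_k|/2$. Hence
$$
\int_P|F-\langle F\rangle_P|\,|H|\le C\int F^\#MH\le C\|F^\#\|\,\|H\|_*.
$$
Let $P$ exhaust $\{t<T\}$. Then $\langle F\rangle_P\to0$, because $\|MF\|<\infty$ and
$\|{\bf 1}_P\|\to\infty$.
\end{proof}

The fundamental solution $\Gamma(x,y;t,\tau)$ of $\cL_0$ is the Gaussian density with covariance
$2\int_\tau^ta$. It has two-sided Gaussian bounds, and its derivatives in $x$ and $y$ have the
usual upper bounds. We use the same letter for the corresponding volume potential. The next
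statement is due to Krylov, see \cite{Kr1} and \cite[Theorem 5.1]{Kr2}.

\begin{prop}\label{kry}
Let $1<l<\infty$. Then $\|D^2\Gamma f\|_{L_l}\le C\|f\|_{L_l}$. For $k\ge4$, cylinders
$Q_r,Q_{kr}$ with a common vertex, and $u\in W^{2,1}_l(Q_{kr})$,
$$
\osc_{Q_r}D^2u\le Ck^{-1}\langle|D^2u|^l\rangle_{Q_{kr}}^{1/l}
+Ck^{\frac{n+2}l}\langle|\cL_0u|^l\rangle_{Q_{kr}}^{1/l}.
$$
The constants depend only on $n,\nu,l$.
\end{prop}

We freely use the interior estimates for $\cL_0$ that follow from these facts.

Fix a parabolic Whitney covering of $\cG$ by cylinders $W_j$ of size $r_j$, such that the
enlarged cylinders $W_j^*$ have bounded overlap and $z\asymp r_j$ on $W_j^*$. Let $\{\eta_j\}$
be a partition of unity subordinate to $\{W_j\}$. Let $\zeta_j\in{\cal C}_0^\infty(W_j^*)$ be
equal to $1$ within parabolic distance $cr_j$ of $W_j$. The derivatives of $\eta_j,\zeta_j$
obey the natural scale-invariant bounds.

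\subsection{The boundary exponent and the Dirichlet problem}\label{Dir}

A subsolution is a continuous function with $\cL_0v\le0$ in the sense of distributions.
Let $0<\lambda\le1$. We say that a domain satisfies condition $(H_\lambda)$ if the following
holds for it and for its image under $t\mapsto-t$. For every $\sigma\in(0,\lambda)$ there is
$C_\sigma$ such that
\begin{equation}\label{decay}
\sup_{Q_\rho(X^0)}v\le C_\sigma\Big(\frac\rho r\Big)^\sigma\sup_{Q_r(X^0)}v,\qquad0<\rho<r.
\end{equation}
Here $X^0$ is any boundary point, $\cL_0$ is any operator subject to (\ref{ell}), and $v\ge0$ is
any subsolution in $Q_r(X^0)$ that vanishes outside the domain.

\begin{lem}\label{geom}
{\rm(i)} Every $\cG$ satisfies $(H_\lambda)$ with some $\lambda=\lambda(n,\nu,\Lambda)>0$.

{\rm(ii)} For $\sigma<1$ there are $\theta>0$ and $C_\sigma$, depending only on $n,\nu,\sigma$,
with the following property. Suppose that for each $r'\in[\rho,r]$ there is a unit vector $e$
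such that
$$
\cG\cap Q_{r'}(X^0)\subset\{(x-x^0)\cdot e>-\theta r'\}.
$$
Then {\rm(\ref{decay})} holds for these $X^0,\rho,r$.
\end{lem}

\begin{proof}
(i) Let $z(x,t)\le C_1r$. At time $t-r^2$ the complement of $\cG$ contains a ball of radius $r$
within distance $Cr$ of $x$. Therefore
\begin{equation}\label{escape}
\int_{\{y:\,(y,t-r^2)\in\cG\}}\Gamma(x,y;t,t-r^2)\,dy\le1-c.
\end{equation}
Suppose that $v\le1$ in $Q_{Nr}(X^0)$ and $(x,t)\in Q_r(X^0)$. In the cylinder $|y-x|<Nr/2$,
$t-r^2<\tau<t$, we compare $v$ with the sum of two functions. The first is the solution of the
Cauchy problem whose data are the indicator of the set in (\ref{escape}). The second is the
supersolution $4(Nr)^{-2}(|y-x|^2+2n\nu^{-1}(\tau-t+r^2))$. This gives
$v(x,t)\le1-c+CN^{-2}$. It remains to fix a large $N$ and iterate.

(ii) By scaling, let $r'=1$ and $v\le1$. Put $y=(x-x^0)\cdot e+\theta$. For
$X^1\in Q_{1/2}(X^0)$, the function $C(y-y^2)+4(|x-x^1|^2+t^1-t)$ is a supersolution and
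dominates $v$ in $Q_{1/2}(X^1)\cap\{0<y<\frac14\}$. Hence $v\le2C\theta$ in $Q_\theta(X^0)$.
We choose $\theta$ with $2C\theta\le\theta^\sigma$ and iterate.
\end{proof}

The operator $\cL_0$ is also of divergence form, so the classical theory of the Dirichlet
problem applies (see \cite{Li}). Exhausting $\cG$ by finite unions of cylinders, one obtains
the Green operator $G$, whose kernel lies between $0$ and $\Gamma$. If $F$ is bounded and
vanishes for $t<t^0$, then $GF$ is the solution of $\cL_0v=F$ that is bounded in $\cG_T$,
continuous up to the boundary, and zero on $\partial\cG$ and for $t\le t^0$. The transposed
operator $G^*$ solves the backward problem.

We write $[F]_{m,\beta}=\|z^{1-\beta-\frac1m}F\|_{L_m(\cG_T)}$. This is the norm $\|F\|$ for
$p=q=m$ and $s=\beta$. The pair $(m,\beta)$ is called \emph{admissible} if
$$
1<m<\infty,\qquad\frac{1-\lambda}m<\beta<\lambda+\frac{1-\lambda}m.
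$$

\begin{lem}\label{green}
Let $\cG$ satisfy $(H_\lambda)$. Then
\begin{equation}\label{barrier}
G(z^{\sigma-2})+G^*(z^{\sigma-2})\le Cz^\sigma,\qquad0<\sigma<\lambda,
\end{equation}
and for every admissible pair
\begin{equation}\label{diag}
[z^{-1}GF]_{m,\beta}+[zD^2GF]_{m,\beta}\le C[zF]_{m,\beta}.
\end{equation}
\end{lem}

\begin{proof}
Let $v_r$ be the Green potential of the indicator of $\{r<z\le2r,\ t>t^0\}$, and let
$V=\sup_{\cG_T}v_r$. By the maximum principle, $V$ is also the supremum over $\{z\le2r\}$.
The extension of $v_r$ by zero satisfies $\cL_0v_r\le1$ in the whole space. So (\ref{escape})
gives $V\le r^2+(1-c)V$, that is, $V\le Cr^2$. Now (\ref{decay}) yields
$$
v_r\le Cr^2\min\{1,(z/r)^{\sigma_1}\},\qquad\sigma<\sigma_1<\lambda.
$$
We multiply by $r^{\sigma-2}$, sum over dyadic $r$ and let $t^0\to-\infty$. This proves
(\ref{barrier}) for $G$. The proof for $G^*$ is the same.

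Admissibility means that $\beta m=1-\sigma+\alpha(m-1)$ for some $\alpha,\sigma\in(0,\lambda)$.
By H\"older's inequality and (\ref{barrier}),
$$
|GF|^m\le(Gz^{\alpha-2})^{m-1}\,G\big(z^{(2-\alpha)(m-1)}|F|^m\big)
\le Cz^{\alpha(m-1)}G\big(z^{(2-\alpha)(m-1)}|F|^m\big).
$$
Multiply by $z^{-\beta m-1}=z^{\sigma-2-\alpha(m-1)}$, integrate, and use (\ref{barrier}) for
$G^*$. This bounds the first term in (\ref{diag}). The second is then bounded by summing the
interior $L_m$ estimates over the cylinders $W_j$.
\end{proof}

\subsection{Traces}

For a function $g(Z)$ defined for $t<T$, put
$$
\delta_rg(Z)=r^{-n-1}\int\limits_{\Delta_r(Z)\cap\{t<T\}}|g(Z')-g(Z)|\,dZ',
\qquad\|g\|_\bT=\|r^{-1}\delta_rg\|.
$$
In the last norm $r$ plays the role of the variable $z$. Let $\bT$ be the space of functions
that vanish for $t<0$ and have finite norm $\|g\|_\bT$. We write $|g|_0$ for the unweighted
mixed norm of $g$ in the variables $(x',t)$. Since $\delta_rg\ge c|g|$ for $r\ge2\sqrt T$,
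\begin{equation}\label{short}
|g|_0\le CT^{s/2}\|g\|_\bT.
\end{equation}
The trace $w|_{\partial\cG}$ is understood as the limit of $w(Z,z)$ as $z\to0$, for almost all $Z$.

\begin{lem}\label{trace}
{\rm(i)} $\|Du|_{\partial\cG}\|_\bT\le C\|u\|_\bW$.

{\rm(ii)} There is a bounded operator $E:\bT\to\bW$ with $D_nEg|_{\partial\cG}=g$. If $g$ is
Lipschitz in the parabolic metric on bounded sets, then
$|\partial_tEg|+|D^2Eg|\le C(1+|\log z|)$ on bounded sets.

{\rm(iii)} Let $\phi$ be independent of $t$, let $T\le1$ and $0\le\vartheta<1-s$. Then
$$
\|u\|+\|Du\|+\|z^{-\vartheta}Du\|+\|u|_{\partial\cG}\|_\bT\le CT^{(1-\vartheta)/2}\|u\|_\bW.
$$
\end{lem}

\begin{proof}
(i) Put $w=D_iu$ and $H=C(|\partial_tu|+|D^2u|)$. We use only that
\begin{equation}\label{poin}
|D_nw|\le H,\qquad\osc_Ww\le r\langle H\rangle_W
\end{equation}
for parabolic cylinders $W\subset\cG_T$ of size $r$. The second relation is Poincar\'e's
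inequality. To prove it, average $w$ against a smooth bump in $x$, and move $D_i$ onto the bump
when differentiating this average in $t$.

By the first relation the trace $g$ of $w$ exists. Let $\Delta=\Delta_r(Z)\cap\{t<T\}$, and
choose an interval $I$ of length $r$ such that $r<z<Cr$ on $W=\Delta\times I$. Integrating
$D_nw$ along vertical segments and using (\ref{poin}), we get
$$
o(Z,r):=\osc_\Delta g\le C\int_0^{Cr}M'H(Z,z)\,dz.
$$
Thus $\|r^{-1}o\|\le C\|H\|$ by (\ref{hardy}). At Lebesgue points,
$\delta_rg(Z)\le C\sum_{k\ge0}o(Z,2^{-k}r)$. Hence (\ref{dil}) gives
$\|g\|_\bT\le C\sum_k2^{-ks}\|H\|$.

(ii) Let $g_j$ be the mean of $g$ over a cylinder of size $r_j$ that lies within distance $Cr_j$
of the projection of $W_j$ and precedes it in time by $r_j^2$. The function
$\widetilde g=\sum\eta_jg_j$ vanishes for $t<cz^2$, and
$$
|\widetilde g-g(Z)|+z|D\widetilde g|+z^2|D^2\widetilde g|+z^2|\partial_t\widetilde g|
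\le C\delta_{Cz}g(Z).
$$
So $\widetilde g$ has a trace. This trace equals $g$, because $z^{\mu-1}\notin L_p(0,1)$.
We put $Eg=-\int_{x_n}^\infty\widetilde g\,dy_n$. The first assertion follows from (\ref{hardy}).
The second follows from $\delta_zg\le Cz$.

(iii) Put $h=\sqrt T$. Clearly $\|u\|\le h^2\|\partial_tu\|$. Compare $Du$ with its
mollification in $x$ at scale $h$, the kernel being supported in an interior cone. This bounds
$|Du|$ by the spatial maximal function of $C(h|D^2u|+h^{-1}|u|)$, whence
$\|Du\|\le Ch\|u\|_\bW$.

Next, (\ref{poin}) holds for $w=u$ with $H=C(|Du|+h|\partial_tu|+h^{-1}|u|)$, as one sees by
considering $r\le h$ and $r>h$ separately. This bounds the trace of $u$.

Finally, for $z>h$ we have $z^{-\vartheta}\le h^{-\vartheta}$. For $z<h$ we write
$|Du|\le|g|+\int_0^z|D^2u|$ with $g=Du|_{\partial\cG}$. By (\ref{hardy}), (\ref{short}) and (i),
this region contributes at most
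$Ch^{1-s-\vartheta}|g|_0+Ch^{1-\vartheta}\|D^2u\|\le Ch^{1-\vartheta}\|u\|_\bW$.
\end{proof}

\section{The oblique derivative problem above a graph}\label{Obl}

We now study the problem
\begin{equation}\label{model}
\cL u=f\quad\mbox{in }\cG_T,\qquad D_nu|_{\partial\cG}=g,\qquad u=0\quad\mbox{for }t<0.
\end{equation}
In this section $\cG$ satisfies $(H_\lambda)$.

\subsection{Coefficients depending on time only}

Let $f$ have bounded support, vanish for $t<0$, and satisfy $|D_nf|\le Cz^{\alpha-2}$ with some
$\alpha\in(0,\lambda)$. Put
$$
v=G(D_nf),\qquad Sf=-\int_{x_n}^\infty v\,dy_n.
$$
By (\ref{barrier}), $|v|\le Cz^\alpha$. Comparison with the supersolutions
$\exp(t/\nu-x\cdot e)$, $|e|=1$, shows that $|v|\le Ce^{-|x|}$ in $\cG_T$. So $Sf$ is well
defined, $\cL_0Sf=f$ and $D_nSf=v$. By (\ref{hardy}) and (\ref{diag}), for admissible pairs
\begin{equation}\label{S1}
[D^2Sf]_{m,\beta}\le C[zD_nf]_{m,\beta}.
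\end{equation}
Suppose that moreover $f\in{\cal C}_0^\infty(\cG)$, and that (\ref{decay}) holds in $\cG$ with
an exponent $\sigma<1$. Then interior estimates and integration in $x_n$ give
\begin{equation}\label{S2}
|v|+z|Dv|+z^2|D^2v|+z|D^2Sf|\le Cz^\sigma e^{-c|x|},
\end{equation}
with $C$ depending on $f$ and $T$.

\begin{lem}\label{solve}
Let $f$ have bounded support, vanish for $t<0$, and satisfy $|f|\le Cz^{\alpha-1}$ with some
$\alpha\in(0,\lambda)$. Then there is a solution of $\cL_0u=f$ in $\cG_T$ such that
$D_nu=O(z^\alpha)$ and $[D^2u]_{m,\beta}\le C[f]_{m,\beta}$ for every admissible pair.
The last constant depends neither on $f$ nor on $T$.
\end{lem}

\begin{proof}
Put $u_j=\Gamma(\eta_jf)$ and $u^0=\sum\zeta_ju_j$. Then $\cL_0u^0=f+f_1$, where $f_1$ consists
of the terms containing derivatives of $\zeta_j$. On the supports of these derivatives the
Gaussian bounds give $|D^ku_j|\le Cr_j^{2-k}\langle|f|\rangle_{W_j}$. Therefore
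$$
|f_1|+z|Df_1|\le C\sum_j{\bf 1}_{W_j^*}\langle|f|\rangle_{W_j}.
$$
Together with Proposition \ref{kry}, this implies
$[D^2u^0]_{m,\beta}+[zDf_1]_{m,\beta}\le C[f]_{m,\beta}$. Also $Du^0=O(z^\alpha)$ and
$Df_1=O(z^{\alpha-2})$. By (\ref{S1}), the function $u=u^0-Sf_1$ has the required properties.
\end{proof}

We introduce the boundary boxes
$$
\cC_r(Z)=\{(Z',z):\ Z'\in\Delta_r(Z),\ 0<z<r\}\cap\cG_T.
$$

\begin{lem}\label{homog}
There is $k_0=k_0(\Lambda)$ with the following property. Let $\cL_0w=0$ in $\cC_{k_0}(Z)$, and
let $D_nw=O(z^\alpha)$ there for some $\alpha>0$. Then for every admissible pair
$$
\|z^{1-\beta-\frac1m}D^2w\|_{L_m(\cC_1(Z))}\le CJ,\qquad J=\|D^2w\|_{L_1(\cC_{k_0}(Z))}.
$$
\end{lem}

\begin{proof}
We omit the centre $Z$. Choose $1<k_2<k_1<k_0$ with gaps so large that $Q_1(X)\cap\cG$ lies in
the next box whenever $X$ lies in one of $\cC_1$, $\cC_{k_2}$, $\cC_{k_1}$.

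Put $v=D_nw$. Since $|v|\le\int_0^z|D^2w|$, we have $\|v\|_{L_1(\cC_{k_0})}\le CJ$. The
extension of $|v|$ by zero is a subsolution, so the mean value inequality gives $|v|\le CJ$
in $\cC_{k_1}$. For $X^1\in\cC_{k_2}$, we compare $|v|$ in $Q_1(X^1)\cap\cG$ with the
supersolution
$$
CJ\big(C_1G{\bf 1}_{\cC_{k_1}}+|x-x^1|^2+t^1-t\big).
$$
At the point $X^1$ this gives $|v|\le CJ\,G{\bf 1}_{\cC_{k_1}}$. Now (\ref{diag}) and the
interior estimates yield
$$
\|z^{-\beta-\frac1m}v\|_{L_m(\cC_{k_2})}+\|z^{2-\beta-\frac1m}D^2v\|_{L_m(\cC_1)}\le CJ.
$$
The entries of $D^2w$ solve the homogeneous equation, so $|D^2w(Z',1)|\le CJ$ for
$Z'\in\Delta_1$. It remains to apply (\ref{hardy}) to the identity
$$
D^2w(Z',z)=D^2w(Z',1)-\int_z^1D^2v(Z',y)\,dy
$$
and to note that $\beta<1$.
\end{proof}

\subsection{Coercive estimates}

We say that the coefficients satisfy condition $(A_\varepsilon)$ if for every cylinder
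$W=\{|x-x^0|<r,\ |t-t^0|<r^2\}$ there is a matrix $\bar a(t)$ subject to (\ref{ell}) such that
$$
\int_{W\cap\cG_T}|a-\bar a|\,dxdt\le\varepsilon r^{n+2}.
$$

\begin{sats}\label{graph}
Let $\cG$ satisfy $(H_\lambda)$, and let {\rm(\ref{range})} hold. There is $\varepsilon>0$ such
that, under conditions {\rm(\ref{ell})} and $(A_\varepsilon)$, problem {\rm(\ref{model})} has a
unique solution $u\in\bW$ for all $f\in\bL$ and $g\in\bT$. Moreover,
\begin{equation}\label{main}
\|\partial_tu\|+\|D^2u\|\le C(\|f\|+\|g\|_\bT).
\end{equation}
The constants $\varepsilon$ and $C$ depend only on $n,\nu,p,q,\mu,\Lambda,\lambda$ and the
constants in {\rm(\ref{decay})}.
\end{sats}

\begin{proof}
By (\ref{range}) there are admissible pairs $(m_0,\beta_0)$ and $(m_1,\beta_1)$ with
$$
m_0<\min\{p,q\},\qquad m_1>\max\{p,q\},\qquad\beta_0<s<\beta_1.
$$
Put $\mu_i=1-\beta_i-\frac1{m_i}$. We call $u\in\bW$ \emph{regular} if $D_nu|_{\partial\cG}=0$
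and, for some $\alpha\in(0,\lambda)$, we have $|\partial_tu|+|D^2u|=O(z^{\alpha-1})$ on bounded
sets. In this case $D_nu=O(z^\alpha)$. In Steps 1 and 2, $u$ is regular, $f=\cL u$ and
$F=|D^2u|$.\medskip

{\it Step 1. Averages over boundary boxes.} Define
$$
A_mF(Z,r)=\Big(r^{-n-2}\int_{\cC_r(Z)}\big|(z/r)^{\mu_0}F\big|^m\Big)^{\frac1m},
\qquad A=A_{m_0},
$$
and regard it as a function on $\cG$, with $r$ in the role of $z$. We have
$$
(A_mF)^m(Z,r)\le C\int_0^1\theta^{m\mu_0}M'(|F|^m)(Z,\theta r)\,d\theta.
$$
By Minkowski's inequality, (\ref{dil}) and Proposition \ref{max}, the operator $A_m$ is bounded
in the norm $\|\cdot\|$ if $m<\min\{p,q\}$ and $\mu_0+\frac1m>1-s$. This is true for $m=m_0$,
and hence for some $m=m_2>m_0$. Since $\beta_0>0$, H\"older's inequality also gives
\begin{equation}\label{L1}
r^{-n-2}\int_{\cC_r(Z)}F\le C\,AF(Z,r).
\end{equation}
We claim that, with some $\kappa>0$,
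\begin{equation}\label{step1}
\|AF\|\le C\|f\|+C\varepsilon^\kappa\|F\|.
\end{equation}

Fix $(Z,r)$ and rescale so that $r=1$. Let $\cL_0$ be the operator whose matrix $\bar a$ is given
by $(A_\varepsilon)$ for a cylinder of size $C$ containing $\cC_{k_0}(Z)$. Put
$f_0={\bf 1}_{\cC_{k_0}(Z)}\cL_0u$. By H\"older's inequality,
$$
[f_0]_{m_0,\beta_0}\le CB(Z,k_0),\qquad B=Af+\varepsilon^\kappa A_{m_2}F,\qquad
\kappa=\tfrac1{m_0}-\tfrac1{m_2}.
$$
Let $u^1$ be the solution from Lemma \ref{solve} for $f_0$, and put $w=u-u^1$. Then
$[D^2u^1]_{m_0,\beta_0}\le CB(Z,k_0)$, and Lemma \ref{homog} applies to $w$. With (\ref{L1})
it gives
$$
\|z^{\mu_1}D^2w\|_{L_{m_1}(\cC_1(Z))}\le C(AF+B)(Z,k_0).
$$
Let $\rho\le\frac12$ and $Z'\in\Delta_{1/2}(Z)$. Since $\beta_0<\beta_1$, H\"older's inequality
shows that
$$
A(D^2w)(Z',\rho)\le C\rho^{\beta_1-1}
\Big(\rho^{-n-1}\int_{\cC_\rho(Z')}|z^{\mu_1}D^2w|^{m_1}\Big)^{\frac1{m_1}}.
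$$
We take the $L_{m_1}$ norm in $Z'$, add the contribution of $u^1$, and return to the original
scale. For $H(Z,r)=AF(Z,\rho r)$ this yields
\begin{equation}\label{iter}
\widehat H(Z,r):=\langle H(\cdot,r)^{m_1}\rangle_{\Delta_{r/2}(Z)}^{1/m_1}
\le C\rho^{\beta_1-1}AF(Z,k_0r)+C_\rho B(Z,k_0r),
\end{equation}
where $C$ does not depend on $\rho$.

For $\Phi\ge0$, Fubini's theorem and H\"older's inequality give
$$
\int H\Phi\,dZdr=\int\langle H\Phi\rangle_{\Delta_{r/2}(Z)}\,dZdr
\le C\int\widehat H\,M'_{m_1'}\Phi\,dZdr\le C\|\widehat H\|\,\|\Phi\|_*,
$$
because $m_1'<\min\{p',q'\}$. Thus $\|H\|\le C\|\widehat H\|$. On the other hand,
$\|H\|=\rho^{s-1}\|AF\|$ by (\ref{dil}). So (\ref{iter}) implies
$$
\|AF\|\le C\rho^{\beta_1-s}\|AF\|+C_\rho(\|f\|+\varepsilon^\kappa\|F\|).
$$
As $\|AF\|<\infty$ and $\beta_1>s$, a small $\rho$ gives (\ref{step1}).\medskip

{\it Step 2. The estimate for regular functions.} Fix $1<l<l_1<\min\{p,q,\frac1{1-s}\}$ and
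$k\ge4$. We extend $D^2u$ by zero and estimate its oscillation over a cylinder
$Q_r\subset\{t\le T\}$ containing $X=(Z,z)$.

If $Q_{2kr}\subset\cG$, we apply Proposition \ref{kry} with the matrix given by
$(A_\varepsilon)$. By H\"older's inequality, with $\kappa_1=\frac1l-\frac1{l_1}$,
$$
\osc_{Q_r}D^2u\le C_kM_lf(X)+(Ck^{-1}+C_k\varepsilon^{\kappa_1})M_{l_1}F(X).
$$
Otherwise, either $Q_r\cap\cG=\emptyset$ and the oscillation is zero, or $|z|\le Ckr$ on $Q_r$.
In the latter case $Q_r\cap\cG_T\subset\cC_{r'}(Z')$ for all $Z'\in\Delta_r(Z)$ and
$r'\in(C_1kr,2C_1kr)$. Averaging (\ref{L1}) over these $(Z',r')$, we get
$$
\osc_{Q_r}D^2u\le2\langle F\rangle_{Q_r}\le C_kM(AF)(X).
$$
Proposition \ref{max} and (\ref{step1}) now give
$$
\|F\|\le C_k\|f\|+\big(Ck^{-1}+C_k\varepsilon^{\kappa_1}+C_k\varepsilon^\kappa\big)\|F\|.
$$
We choose first $k$ large and then $\varepsilon$ small. Together with the equation, this proves
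(\ref{main}) for regular $u$.\medskip

{\it Step 3. Approximation.} Let $u\in\bW$. Take a smooth kernel $\omega$ of integral one,
supported in $\{|y'|<1,\ 0<y_n-2\Lambda-1<1,\ -1<\tau<0\}$, and put
$$
u^h(x,t)=\int u(x+hy,t+h^2\tau)\,\omega(y,\tau)\,dyd\tau.
$$
This function is smooth up to the boundary and vanishes for $t<0$. The derivatives
$\partial_tu^h$, $D^2u^h$ are dominated by $CM(|\partial_tu|+|D^2u|)$ and converge almost
everywhere as $h\to0$. So $u^h\to u$ in $\bW$.

By Lemma \ref{trace}, the function $u^h-E(D_nu^h|_{\partial\cG})$ is regular. Hence
(\ref{main}) holds for $u^h$, and in the limit for $u$.\medskip

{\it Step 4. Existence.} By the method of continuity it suffices to treat the heat operator.
By Lemma \ref{trace} and (\ref{main}), we may assume that $g=0$ and
$f\in{\cal C}_0^\infty(\cG\cap\{0<t<T\})$. We have to check that $Sf\in\bW$.

Away from the boundary, (\ref{S2}) is enough. Near the boundary $f=0$, and we apply
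Lemma \ref{homog} to boxes of a small fixed size. By (\ref{S2}), the $L_{m_1}$ norms of
$z^{\mu_1}D^2Sf$ over these boxes decay exponentially as $|x|\to\infty$. Since $m_1>\max\{p,q\}$
and $\beta_1>s$, H\"older's inequality bounds the norm $\|\cdot\|$ over each box by this
$L_{m_1}$ norm. Summation gives $\|D^2Sf\|<\infty$, and the equation bounds $\partial_tSf$.
\end{proof}

\subsection{Sharpness of the range}

\begin{sats}\label{sharp}
Let $0<\lambda<1$, $0<\nu\le1$, and suppose that
$$
s>\lambda+\frac{1-\lambda}{\max\{p,q\}}\qquad\mbox{or}\qquad s<\frac{1-\lambda}{\min\{p,q\}}.
$$
Then there is a domain $\cG$ satisfying $(H_\lambda)$ for which the conclusion of
Theorem {\rm\ref{graph}} is false in the scale $L_{p,q}$, already for the heat equation with
$g=0$ and $T=3$.
\end{sats}

\begin{proof}
Suppose first that $s>\lambda+\frac{1-\lambda}l$, where $l=p$ or $l=q$. Choose
$\lambda_1\in(\lambda,1)$ satisfying the same inequality.\medskip

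{\it Step 1. The boundary.} Let $K$ be large, and put
$$
\rho=K^{-1/(1-\lambda_1)},\qquad r_k=\rho^k.
$$
Then $K\rho=\rho^{\lambda_1}$, and we may assume that $16K\rho\le1$. Let $\psi$ be the
$1$-periodic function that grows linearly from $0$ to $1$ on $[0,\frac1K]$ and decreases linearly
to $0$ on $[\frac1K,1]$. Define
$$
\phi(Z)=\sum_{k\ge1}r_k\psi(r_k^{-2}t+\omega_kx_1),
$$
where $\omega_k=0$ if $l=q$, and $\omega_k=\rho K^{-1}(8K)^k$ if $l=p$. Then
$0\le\phi\le2r_1$, and the Lipschitz constant of $\phi$ in $x'$ is at most $\rho$. Over a time
$\tau$ the function $\phi$ changes by at most $\sum_k\min\{r_k,K\tau/r_k\}\le C\sqrt{K\tau}$.

Fix $\sigma<1$ and take $\theta$ from Lemma \ref{geom}(ii). Suppose that
$5r_{k+1}/\theta\le r\le\theta r_k/(5K)$, where $k\ge0$ and there is no upper restriction for
$k=0$. Then, for large $K$, $\phi$ differs on $\Delta_r(Z)$ from $\phi(Z)$ by at most
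$$
\rho r+2Kr^2/r_k+2r_{k+1}<\theta r
$$
(the middle term is absent for $k=0$). So between the scales $r_k$ and $r_{k+1}$ the supremum of
a subsolution is multiplied by at most $C(K\rho)^\sigma=C\rho^{\lambda_1\sigma}$, with $C$
independent of $K$. If $\lambda_1\sigma>\lambda$ and $K$ is large, (\ref{decay}) follows with
the exponent $\lambda$.

Lemma \ref{geom}(ii) needs only a lower bound for $\phi$, and $\psi'\ge-2$. Hence for the
time-reversed domain the same argument works with $2$ in place of $K$. For large $K$ it gives
(\ref{decay}) with any prescribed exponent less than $1$. Thus $\cG$ satisfies $(H_\lambda)$,
and we may assume that the time-reversed domain has an exponent $\sigma_*>1-s$.\medskip

{\it Step 2. A slowly decaying solution.} Take a nonzero function $F\ge0$ in
${\cal C}_0^\infty(\{x_n>1,\ 0<t<1\})$, and put $v=GF$. We show that
\begin{equation}\label{infinite}
\|z^{-1}v\|=\infty.
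\end{equation}
Let $E_N$ be the set of points $Z$ with $2<t<3$ and $|x_i|<\ell$, $i<n$, such that
$$
r_k^{-2}t+\omega_kx_1\in[\tfrac1{2K},\tfrac1K]+\mathbb Z,\qquad k=1,\dots,N.
$$
Here $\ell$ is a large number depending on $K$. Consider these conditions as conditions on $t$
if $l=q$, and as conditions on $x_1$ for fixed $t$ if $l=p$. Each interval selected by the $k$th
condition is at least four times as long as the period of the next one. So every new condition
retains at least the fraction $\frac1{4K}$ of the measure, and
\begin{equation}\label{measure}
|{\bf 1}_{E_N}|_0\ge c_K(4K)^{-N/l}.
\end{equation}

For $\xi\in[\frac1{2K},\frac1K]$ and $0\le\xi_1\le\frac18$ we have
$\psi(\xi-\xi_1)\le\psi(\xi)-\min\{K\xi_1,\frac14\}$. Put $\tau_k=r_k^2/8$. If $Z\in E_N$,
$k\le N$, $0\le\tau\le\tau_k$ and $|y'-x'|\le r_k$, it follows that
\begin{equation}\label{retreat}
\phi(y',t-\tau)-\phi(Z)\le3r_{k+1}-\min\{K\tau/r_k,\ r_k/4\}.
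\end{equation}
For $k=N+1$ the left-hand side is at most $3r_{N+1}$.

Let $Z\in E_N$ and $5r_{N+1}<z<6r_{N+1}$. Consider the path $(x+B(\tau),t-\tau)$, where $B$ is
the Brownian motion generated by the Laplacian. We require that $|B|\le r_{N+1}/2$ on
$[0,\tau_{N+1}]$. For each $k\le N$ we require the following of the increment
$b(\xi)=B(\tau_{k+1}+\xi)-B(\tau_{k+1})$ on the interval $0\le\xi\le\tau_k-\tau_{k+1}$:
\begin{itemize}
\item[(a)] $|b'|\le r_k/2$ throughout, where $b=(b',b_n)$;
\item[(b)] $b_n(\xi)>-r_{k+1}-K\xi/r_k$ throughout;
\item[(c)] $b_n>-r_k/4$ throughout, and $b_n\ge4r_k$ at the end of the interval.
\end{itemize}
The probabilities of (a) and (c) are bounded below by a constant $c(n)$. The probability of (b)
is at least $1-e^{-K\rho}$, by the formula for the minimum of a Brownian motion with drift.
The event (a) is independent of the other two. The events (b) and (c) are increasing in the
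increments of $b_n$, so they are positively correlated by the Harris--FKG inequality. Different
intervals are independent. Hence all the requirements hold with probability at least
$c(cK\rho)^N$, where $c$ does not depend on $K$.

On this event the height of the path above the level $\phi(Z)$ at time $\tau_k$ is at least
$4r_k$. By (\ref{retreat}), the path stays in $\cG$ until time $\tau_1$. By that time it has
reached the level $x_n=4r_1$ within a compact set independent of $N$, on which $v\ge c_K$.
Optional stopping gives $v(Z,z)\ge c_K(cK\rho)^N$. With (\ref{measure}), we obtain
$$
\|z^{-1}v\|\ge c_K\,r_{N+1}^{-s}(cK\rho)^N(4K)^{-N/l}
\ge c_K\Big(c\,\rho^{\lambda_1+\frac{1-\lambda_1}l-s}\Big)^N.
$$
For large $K$ the expression in parentheses exceeds $1$, and (\ref{infinite}) follows.\medskip

{\it Step 3. Non-existence.} The function $f=-\int_{x_n}^\infty F\,dy_n$ belongs to $\bL$.
Suppose that (\ref{model}) with this $f$ and $g=0$ has a solution $u\in\bW$. Then $w=D_nu$
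satisfies $\cL_0w=F$, and $\|z^{-1}w\|<\infty$ by (\ref{hardy}).

Let $H\in{\cal C}_0^\infty(\cG_T)$ and $\Psi=G^*H$. As in (\ref{S2}), for $0<t<T$ we have
$|\Psi|+z|D\Psi|\le Cz^{\sigma_*}e^{-c|x|}$. Since $\sigma_*>1-s$, the function
$\Phi=z^{-1}|\Psi|+|D\Psi|$ has finite norm $\|\cdot\|_*$ on this time interval. We test the
equation for $w$ with $\Psi$, cut off in the layer $z<h$ by means of the Whitney partition.
The error is at most $C\int_{z<Ch}z^{-1}|w|\,\Phi$, which tends to zero with $h$. Hence
$\int wH=\int F\Psi=\int vH$. Thus $w=v$, contrary to (\ref{infinite}).\medskip

{\it Step 4. The lower bound.} Now let $s<\frac{1-\lambda}l$ with $l=p$ or $l=q$. Then
$1-s>\lambda+\frac{1-\lambda}{l'}$. We apply Steps 1 and 2 to $(p',q',-\mu)$ and replace $t$ by
$3-t$. This gives a domain satisfying $(H_\lambda)$ in which (\ref{decay}) holds with an
exponent $\sigma>s$. It also gives a function $H\in{\cal C}_0^\infty(\cG_T)$ such that
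$\Psi=G^*H$ has $\|z^{-1}\Psi\|_*=\infty$ on $0<t<T$.

For $f\in{\cal C}_0^\infty(\cG\cap\{0<t<T\})$ we have $Sf\in\bW$ by (\ref{S2}). If
(\ref{main}) were true, then (\ref{hardy}) would give
$$
\Big|\int fD_n\Psi\Big|=\Big|\int H\,D_nSf\Big|\le C\|z^{-1}D_nSf\|\le C\|f\|.
$$
So $\|D_n\Psi\|_*<\infty$. By (\ref{hardy}) again, $\|z^{-1}\Psi\|_*<\infty$, a contradiction.
\end{proof}

Combining Theorem \ref{graph} and Lemma \ref{geom}(i) with Theorem \ref{sharp} for small
$\lambda$, we arrive at the following statement.

\begin{kor}
Problem {\rm(\ref{model})} is well posed in the weighted scale $L_{p,q}$ for all graphs
$\phi(x',t)$ and all operators $\cL_0$ if and only if $p=q$ and $\mu=1-\frac2p$.
\end{kor}

\section{Solvability in a bounded Lipschitz cylinder}\label{Solv}

Let $\Omega$ be a bounded Lipschitz domain with exterior normal $\bf n$, and let
$Q=\Omega\times(0,T)$, $\Sigma=\partial\Omega\times(0,T)$. We define $\bL(Q)$ and $\bW(Q)$ as
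before, in either scale, with $d(x)$ in place of $z$.

On the boundary we define $\delta_rg$ by means of the surface measure and the sets
$\partial\Omega\cap\{|y-x|<r\}$. The space $\bT(\Sigma)$ consists of the functions that vanish
for $t<0$ and have finite norm
$$
\|g\|_{\bT(\Sigma)}=|g|_0+\|{\bf 1}_{r<1}\,r^{-1}\delta_rg\|.
$$
The last norm has the weight $r^\mu$, and the spatial variable is
$(x,r)\in\partial\Omega\times(0,1)$. In a chart, the part of this norm with small $r$ is
comparable with the corresponding part of the norm in $\bT$. The remaining parts are bounded by
$C|g|_0$, in view of Proposition \ref{max}. Thus Lemma \ref{trace} carries over to $Q$. It
identifies $\bT(\Sigma)$ as the space of traces of transversal derivatives of functions in
$\bW(Q)$.

Let $\gamma$ be a bounded field on $\Sigma$, extended evenly to $t<0$. We have
\begin{equation}\label{leib}
\big|\delta_r(\gamma g)-|g|\,\delta_r\gamma\big|\le\sup|\gamma|\cdot\delta_rg.
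\end{equation}
Therefore $\gamma$ is a multiplier of $\bT(\Sigma)$ if and only if the quantity
$$
\varkappa(\gamma)=\lim_{R\to0}\ \sup_{\|g\|_{\bT(\Sigma)}\le1}
\|{\bf 1}_{r<R}\,r^{-1}g\,\delta_r\gamma\|
$$
is finite. We call it the essential multiplier norm. If $\gamma$ has a modulus of continuity
$\omega$ in the parabolic metric, then directly from the definition
\begin{equation}\label{dini}
\int_0^1\Big(\frac{\omega(r)}{r^s}\Big)^p\,\frac{dr}r<\infty
\qquad\Longrightarrow\qquad\varkappa(\gamma)=0.
\end{equation}

We consider the problem
\begin{equation}\label{ibvp}
\cL u+b^iD_iu=f\quad\mbox{in }Q,\qquad\gamma^iD_iu|_\Sigma=g,\qquad u|_{t=0}=0.
\end{equation}
The field $\gamma$ is assumed to be continuous on $\overline\Sigma$, with $|\gamma|\le1$ and
$\gamma\cdot{\bf n}\ge\gamma_0>0$ almost everywhere.

\begin{sats}\label{bounded}
Let $\Omega\times\R$ satisfy $(H_\lambda)$ for $r\le1$, and let {\rm(\ref{range})} hold. There
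is $\varepsilon>0$, depending only on $n,\nu,p,q,\mu,\Omega,\lambda,\gamma_0$, with the
following property. Suppose that

{\rm(a)} the coefficients $a^{ij}$ satisfy {\rm(\ref{ell})}, and $(A_\varepsilon)$ holds in $Q$
for all sufficiently small $r$;

{\rm(b)} $|b^i|\le Cd^{-\vartheta}$ for some $0\le\vartheta<\mu+\frac1p$;

{\rm(c)} $\varkappa(\gamma)\le\varepsilon$.

\noindent Then, in either of the scales $L_{p,q}$ and $\widetilde L_{p,q}$, problem
{\rm(\ref{ibvp})} has a unique solution $u\in\bW(Q)$ for all $f\in\bL(Q)$ and
$g\in\bT(\Sigma)$. Moreover,
$$
\|\partial_tu\|+\|D^2u\|\le C(\|f\|+\|g\|_{\bT(\Sigma)}),
$$
where $C$ is independent of $f$ and $g$.
\end{sats}

\begin{proof}
We first solve the problem on a short interval $(t^0,t^0+\tau)$, for functions that vanish for
$t<t^0$.\medskip

{\it Step 1. Model domains.} Let $x^0\in\partial\Omega$ and $\gamma^0=\gamma(x^0,t^0)$. Place
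the origin at $x^0$ and direct the $x_n$-axis along $-\gamma^0$. In a ball of uniform radius we
have $e\cdot{\bf n}>0$ almost everywhere for all $e$ with $|e-\gamma^0|<\gamma_0/2$. So
${\bf 1}_\Omega$ is monotone along each such $e$. Hence, in a ball $|x|<R_0$ with uniform
$R_0\le1$, the domain has the form $x_n>\phi_0(x')$. The Lipschitz constant of $\phi_0$ is at
most $\Lambda_0=C/\gamma_0$, and we extend $\phi_0$ to $\R^{n-1}$ with the same constant. Put
$$
\phi(x')=\max\{\phi_0(x'),\ \Lambda_0(2|x'|-R_1)\},\qquad R_1=\frac{R_0}{4(1+\Lambda_0)}.
$$
Then $\phi=\phi_0$ for $|x'|<R_1/3$, and the second function is the larger one for $|x'|>R_1$.

We check that the corresponding domain $\cG$ satisfies $(H_\lambda)$ with constants independent
of $R_0$. At boundary points where $\phi>\phi_0$ it has a supporting half-space, and
Lemma \ref{geom}(ii) applies at all scales. At the other points, (\ref{decay}) is inherited from
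$\Omega$ for $r\le R_0/2$. For $r\ge CR_0$ it follows from Lemma \ref{geom}(ii), because
$\phi\ge-\Lambda_0R_1$. The intermediate scales affect only the constant. Thus
Theorem \ref{graph} holds in all these domains with the same constants.\medskip

{\it Step 2. Model operators.} Let $R$ be small and $\tau\le R^2$. Take a cut-off function
$0\le\chi(x)\le1$ that equals $1$ for $|x|<R$ and $0$ for $|x|>2R$. Let $\bar a(t)$ be given by
$(A_\varepsilon)$ for the cylinder of radius $2R$ centred at $(x^0,t^0)$. Put
$$
\widetilde a=\bar a+\chi{\bf 1}_{(t^0,t^0+\tau)}(a-\bar a),\qquad
\widetilde\gamma=\gamma^0+\chi(\gamma-\gamma^0).
$$
On cylinders of radius $r\ge\theta R$, the mean deviation of $\widetilde a$ from $\bar a$ is at
most $C\varepsilon\theta^{-n-2}$. On smaller cylinders we freeze $\chi$ and use
$(A_\varepsilon)$, with an error at most $C(\varepsilon+\theta)$. So $\widetilde a$ satisfies
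$(A_{\varepsilon'})$ at all scales, with $\varepsilon'=C\varepsilon^{1/(n+3)}$.

Next let $g\in\bT$. By (\ref{leib}) and (\ref{short}),
$\|\chi g\|_\bT\le(1+C_R\tau^{s/2})\|g\|_\bT$. We estimate the product of $\gamma-\gamma^0$ and
$\chi g$ as in (\ref{leib}), treating $r<R$ and $r\ge R$ separately. For $r<R$ only the values
of $\gamma$ within distance $CR$ of $(x^0,t^0)$ matter. The definition of $\varkappa(\gamma)$
applies to $\chi g$ after even reflection in $t^0+\tau$, which is a bounded operation. We obtain
$$
\|(\widetilde\gamma-\gamma^0)g\|_\bT\le
\big(C\varkappa(\gamma)+o(1)+C_R\tau^{s/2}\big)\|g\|_\bT,
$$
where $o(1)\to0$ as $R\to0$, and $C$ depends only on the parameters listed in the theorem.

We choose $\varepsilon$, then $R$, then $\tau$ small. By Theorem \ref{graph},
Lemma \ref{trace}(i) and the Neumann series, the operator
$$
u\mapsto\big(\partial_tu-\widetilde a^{ij}D_iD_ju,\ \widetilde\gamma\cdot Du|_{\partial\cG}\big)
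$$
is an isomorphism of $\bW$ onto $\bL\times\bT$. Its inverse is bounded uniformly in $\tau$ and
$t^0$. For a small interior ball we use the same $\widetilde a$, the boundary operator $D_n$,
and any half-space that contains a neighbourhood of this ball.\medskip

{\it Step 3. The regularizer.} We follow the scheme of \cite[Ch.~IV]{LSU}. Cover
$\overline\Omega$ by finitely many such balls, with model operators ${\cal A}_k$. Take a
subordinate partition of unity $\varphi_k(x)$, and cut-off functions $\chi_k(x)$ that are
supported in these balls and equal $1$ on ${\rm supp}\,\varphi_k$. Let $\cal A$ be the operator
of problem (\ref{ibvp}), and put ${\cal R}=\sum_k\chi_k{\cal A}_k^{-1}\varphi_k$.

The operators ${\cal AR}-I$ and ${\cal RA}-I$ contain only the term $b^iD_i$ and commutators
with the cut-off functions. In the domain these commutators involve $u$ and $Du$. On the boundary
they are products of the trace of $u$, the multiplier $\gamma$, and smooth functions. By
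Lemma \ref{trace}(iii), both operators have norm at most $C_R\tau^{(1-\vartheta)/2}$. Thus
$\cal A$ is invertible for a sufficiently small $\tau$ that does not depend on $t^0$.

Suppose now that a solution $u^0$ has been found for $t<t^1$. Let $\zeta(t)$ be smooth, equal to
$1$ for $t<t^1-\tau/2$ and to $0$ for $t>t^1-\tau/4$. The data $(f,g)-{\cal A}(\zeta u^0)$
vanish for $t<t^1-\tau/2$. We solve the problem with these data up to the time $t^1+\tau/2$ and
add $\zeta u^0$. Finitely many such steps give existence and the estimate on $(0,T)$.
Uniqueness follows by the same steps.
\end{proof}

\begin{Rem}\rm
Coefficients of class ${\cal C}(\overline\Omega\to L_\infty(0,T))$ satisfy (a) for every
$\varepsilon$. By (\ref{dini}), condition (c) holds for fields that are H\"older continuous of
order greater than $s$ in the parabolic metric. Lemma \ref{geom} shows that
Theorem \ref{bounded} applies in the following cases.

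(i) The domain is of class ${\cal C}^1$, or is convex, or is a Lipschitz domain with a uniform
exterior ball condition. Then $\lambda=1$, and all $p,q\in(1,\infty)$ and
$\mu\in(-\frac1p,1-\frac1p)$ are allowed.

(ii) The exponents are arbitrary in this range, and the local Lipschitz constant of
$\partial\Omega$ is small in terms of $n,\nu,p,q,\mu$.

(iii) The domain is an arbitrary Lipschitz domain, and $(p,q,\mu)$ lies in an open
neighbourhood of the set $p=q$, $\mu=1-\frac2p$. For $\mu=0$ and $p=q$, condition
(\ref{range}) reads $2-\lambda<p<\frac{2-\lambda}{1-\lambda}$.
\end{Rem}

\begin{Rem}\label{large}\rm
Condition (c) cannot be replaced by $\varkappa(\gamma)<\infty$. Let $n=2$, $\mu=0$, $p=q$, and
let $\cL$ be the heat operator. Take a smooth domain $\Omega$ that coincides with $\{x_2>0\}$
near the origin. The harmonic function
$$
h={\rm Re}\,\big(\zeta\log(i/\zeta)+\zeta\big),\qquad\zeta=x_1+ix_2,
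$$
has $Dh=(\log\frac1{|\zeta|},\ \arg\zeta-\frac\pi2)$ and $|D^2h|\asymp|\zeta|^{-1}$. Near the
origin it satisfies $\gamma\cdot Dh=0$ on the boundary for the continuous oblique field
$$
\gamma=-\frac12\Big(\frac{\pi\,{\rm sign}\,x_1}{2\log(1/|x_1|)},\ 1\Big).
$$
We extend $\gamma$ smoothly to the rest of $\partial\Omega$. Take a cut-off function $\eta$ that
equals $1$ near the origin and satisfies $\gamma\cdot D\eta=0$ on $\partial\Omega$. Then
$u=t\eta h$ solves (\ref{ibvp}) with $b=0$, $g=0$ and a bounded $f$. It belongs to
$W^{2,1}_p(Q)$ for $p<2$, but not for $p=2$.

For small $r$ and $|x_1|$ we have
$\delta_r\gamma\le C\min\{1,r/|x_1|\}\,|\log(|x_1|+r)|^{-1}$. Hence, for $1<p\le2$,
$$
\int_0^R(\delta_r\gamma)^p\,r^{-p}\,dr\le
C\min\big\{|x_1|^{1-p}\,\big|\log|x_1|\big|^{-p},\ R\,|x_1|^{-p}\big\}.
$$
For $p<2$ the right-hand side is $o(1)|x_1|^{1-p}$ as $R\to0$, uniformly in $x_1$. The classical
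Hardy trace inequalities state that, near the origin, the trace of $W^1_p(\R^2_+)$ is embedded
in $L_p(|x_1|^{1-p}dx_1)$ for $p<2$, and in $L_2(|x_1|^{-1}\log^{-2}|x_1|\,dx_1)$ for $p=2$.
We apply them to $D_nEg$ for each $t$. This gives $\varkappa(\gamma)=0$ for $p<2$ and
$\varkappa(\gamma)<\infty$ for $p=2$.

By Theorem \ref{bounded}, $u$ is the only solution in $W^{2,1}_{3/2}(Q)$. So there is no
solution in $W^{2,1}_2(Q)$, although $\gamma$ is a continuous multiplier of the corresponding
trace space.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{An} A.~Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$,
J. London Math. Soc. 34 (1986).

\bibitem{AJ} K.~F.~Andersen, R.~T.~John, Weighted inequalities for vector-valued maximal
functions and singular integrals, Studia Math. 69 (1980).

\bibitem{BMP} A.~Barton, S.~Mayboroda, A.~Pacati, The Poisson problem in domains with Ahlfors
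regular boundary, arXiv:2603.22067.

\bibitem{CP} L.~A.~Caffarelli, I.~Peral, On $W^{1,p}$ estimates for elliptic equations in
divergence form, Comm. Pure Appl. Math. 51 (1998).

\bibitem{DKZ} H.~Dong, D.~Kim, H.~Zhang, Neumann problem for non-divergence elliptic and
parabolic equations with BMO$_x$ coefficients in weighted Sobolev spaces, arXiv:1502.05594.

\bibitem{DL} H.~Dong, Z.~Li, On the $W^2_p$ estimate for oblique derivative problem in Lipschitz
domains, arXiv:1808.02124.

\bibitem{FS} C.~Fefferman, E.~M.~Stein, Some maximal inequalities, Amer. J. Math. 93 (1971).

\bibitem{Ha} T.~Hara, Global H\"older solvability of parabolic equations on domains with
capacity density conditions, arXiv:2601.02863.

\bibitem{KW} R.~Kaufman, J.-M.~Wu, Singularity of parabolic measures, Compositio Math. 40 (1980).

\bibitem{KR} K.-H.~Kim, J.~Ryu, The Neumann problem for stochastic partial differential
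equations, arXiv:2610.24493.

\bibitem{KN} V.~Kozlov, A.~Nazarov, Oblique derivative problem for non-divergence parabolic
equations with discontinuous in time coefficients, arXiv:1301.4415.

\bibitem{Kr1} N.~V.~Krylov, The heat equation in $L_q((0,T),L_p)$-spaces with weights,
SIAM J. Math. Anal. 32 (2001).

\bibitem{Kr2} N.~V.~Krylov, Parabolic equations with VMO coefficients in Sobolev spaces with
mixed norms, J. Funct. Anal. 250 (2007).

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, Linear and Quasilinear
Equations of Parabolic Type, AMS, 1968.

\bibitem{Le} A.~K.~Lerner, Weighted norm inequalities for the local sharp maximal function,
J. Fourier Anal. Appl. 10 (2004).

\bibitem{Li} G.~M.~Lieberman, Second Order Parabolic Differential Equations, World Scientific,
1996.

\bibitem{MS} V.~G.~Maz'ya, T.~O.~Shaposhnikova, Theory of Sobolev Multipliers, Springer, 2009.

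\bibitem{Seo} J.~Seo, Weighted Sobolev space theory for the heat equation and the
time-fractional heat equation in non-smooth domains, arXiv:2411.06761.

\end{thebibliography}

\end{document}
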